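\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sJ}{\mathscr J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\ddb}{i\partial\bar\partial}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
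\title{Twisted scalar curvature, the extended gauge group and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dervan, Murphy, Ross, Sektnan and Wang obtained a moment map coupling the
fibrewise scalar curvature of a holomorphic submersion to the twisted scalar
curvature of its base. We extend it to a K\"ahler Fr\'echet manifold of possibly
nonintegrable structures, and to a larger gauge group, for which its zeroes are
exactly the solutions of the coupled system. This holds for foliations as well.
For polarised submersions whose fibres have automorphism groups of constant
dimension, we prove that a solution exists if and only if the fibres and the
twisted base are uniformly K-polystable. The criterion fails if the dimension
is allowed to jump.
\end{abstract}
\maketitle

\section{Introduction}

A moment map interpretation of a geometric PDE is most useful when the zeroes of
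the moment map are exactly the solutions, and the complexified orbits reach
every metric in a given class. One then expects solvability to be decided by a
stability condition. For constant scalar curvature K\"ahler (cscK) metrics, the
moment map is due to Fujiki and Donaldson \cite{Fu,Do}, and the uniform
Yau--Tian--Donaldson correspondence was recently completed by Trusiani
\cite{Tr}. Here we establish both parts of this picture for the coupled system
of Dervan, Murphy, Ross, Sektnan and Wang \cite{DMRSW}.

Let $M$ be a compact connected manifold of dimension $2m+2n$, with a foliation
$V\subset TM$ of rank $2m$. Fix a closed two-form $\omega$ which is
nondegenerate on $V$, and a closed two-form $\beta$ with kernel $V$. Put
$\nu=\omega^m\wedge\beta^n$. The main example is a submersion $\pi:M\to B$ with
connected fibres over a symplectic manifold $(B,\beta)$. Compatible almost
complex structures along and transverse to the leaves determine a leafwise
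scalar curvature $S_V$, a transverse scalar curvature $S(\beta)$ and a
Weil--Petersson form $\alpha$. The system is
\begin{equation}\label{system}
S_V=\hat S_V,\qquad S(\beta)-\Lambda_\beta\alpha=\hat S_\pi,
\end{equation}
where the constants are the averages of the left-hand sides.

The main theorem of \cite{DMRSW} produces a moment map from these two
quantities. It is defined on a possibly singular space of integrable
structures, with a form shown there to be semipositive, and the gauge group is
required to preserve $\omega$ on all of $TM$. This group is too small to detect
\eqref{system}: in Example~\ref{ex:small} its moment map vanishes although no
fibre is cscK. We use instead the Lie algebra $\fg$ of vector fields $v$ with
\begin{equation}\label{ham}
(\iota_v\omega+dh)|_V=0,\qquad \iota_v\beta+df=0
\end{equation}
for some smooth functions $h,f$, and the group $\cG$ that it generates.

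\begin{theorem}\label{main}
Let $\sJ$ be the space of pairs of compatible leafwise and transverse almost
complex structures, with no integrability condition. Then $\sJ$ is a K\"ahler
Fr\'echet manifold, $\cG$ preserves its K\"ahler structure, and
\begin{equation}\label{mu}
\langle\mu(J),v\rangle=\int_M h\,(S_V-\hat S_V)\,\nu
+\int_M f\,\bigl(S(\beta)-\Lambda_\beta\alpha-\hat S_\pi\bigr)\,\nu
\end{equation}
is an equivariant moment map. Moreover, $\mu(J)=0$ if and only if $J$ solves
\eqref{system}.
\end{theorem}

Restricting to integrable structures and to the smaller group recovers
\cite[Theorem 1.1]{DMRSW} and its foliated version \cite[\S7]{DMRSW}. The proof
is direct and uses no adiabatic limit. The group $\cG$ is modelled on the
extended gauge group of the K\"ahler--Yang--Mills equations \cite{AGG}. An
earlier moment map for the twisted scalar curvature, with a fixed twist, is due
to Stoppa \cite{St}.

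The complexified orbits of $\cG$ reach all pairs of metrics in the given
classes (Proposition~\ref{orbits}), so it makes sense to ask which orbits
contain a zero. Let $\pi:X\to B$ be a holomorphic submersion of projective
manifolds with connected fibres, with $L_X$ relatively ample and $L$ ample on
$B$. We seek solutions with $\omega\in2\pi c_1(L_X)$ and $\beta\in2\pi c_1(L)$.
Then $\alpha\in2\pi c_1(N)$, where $N$ is the normalised CM $\mathbb Q$-line
bundle:
\[
c_1(N)=\frac1{(L_X|_{X_b})^m}\,
\pi_*\Bigl(K_{X/B}\cdot L_X^m+\frac{\hat S_V}{m+1}L_X^{m+1}\Bigr).
\]
Uniform K-polystability, with or without a twist, is recalled in
Definition~\ref{def:stab}.

\begin{theorem}\label{ytd}
The system \eqref{system} has a solution if and only if $2\pi c_1(L_X)$ contains
a relatively cscK form and $(B,L,N)$ is uniformly K-polystable. If
$\dim\Aut(X_b,L_X|_{X_b})$ is independent of $b$, it has a solution if and only
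if $(B,L,N)$ and all the fibres are uniformly K-polystable.
\end{theorem}

The main step is a Yau--Tian--Donaldson theorem for an arbitrary smooth
semipositive twist, allowing automorphisms (Theorem~\ref{twisted}). It gives a
uniform version of the correspondence proposed by Dervan and Dervan--Ross
\cite{De,DRo}. Twisted K\"ahler--Einstein metrics were treated in \cite{BBJ},
and the untwisted case is Trusiani's theorem; see also \cite{BJ,DZ}. The deep
inputs are those of Chen--Cheng, Li and Trusiani \cite{CC,Li,Tr}, and the
variational scheme is that of \cite{DRu,BBJ,Li}. What we add is the treatment
of the automorphisms along which the twist degenerates.

One would like to drop the hypothesis on dimensions. This is impossible, for
any criterion involving only the individual fibres and $(B,L,c_1(N))$.

\begin{theorem}\label{counter}
There are polarised submersions $X,X'$ over a curve $B$ of genus two, with
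isomorphic polarised fibres over each point and with $c_1(N)=c_1(N')$, such
that \eqref{system} is solvable on $X'$ but not on $X$. All fibres, and
$(B,L,N)$, are uniformly K-polystable.
\end{theorem}

We do not obtain an existence criterion for foliations with noncompact leaves.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} constructs the space, the group and the curvature
quantities. Section~\ref{sec:moment} proves Theorem~\ref{main}.
Section~\ref{sec:base} treats twisted cscK metrics, and Section~\ref{sec:sub}
proves Theorems~\ref{ytd} and~\ref{counter}.

\section{Preliminary material}\label{sec:prelim}

\subsection{The extended gauge group}
Let $H$ be the $\omega$-orthogonal complement of $V$, identified with $Q=TM/V$,
and write $v=v_V+v_H$. A tensor on $Q$ is \emph{basic} if it is locally pulled
back from the space of leaves. A vector field is \emph{foliate} if its flow
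preserves $V$. A horizontal foliate field $u$ preserves $\omega|_V$, because
$\cL_u\omega=d\iota_u\omega$ and $\iota_u\omega|_V=0$. For vertical $w$, let
$\dv w$ be the leafwise divergence with respect to $\omega^m$. Then
\begin{equation}\label{div}
\int_M(\dv w)\,\nu=\int_M d(\iota_w\omega^m)\wedge\beta^n=0.
\end{equation}

In \eqref{ham}, the function $f$ is basic and $v$ is foliate. Conversely,
\emph{every} smooth $h$ and basic $f$ determine a unique $v\in\fg$, since $h$
determines $v_V$ and $f$ determines $v_H$. The field $v$ determines $h$ up to a
basic function, and $f$ up to a constant.

Call $\omega'$ \emph{equivalent} to $\omega$ if $\omega'=\omega+d\lambda$ with
$\lambda|_V=0$. Equivalent forms have the same restriction to $V$ and the same
$\nu$. They also define the same $\fg$: for foliate $v$ we have
$\cL_v\lambda|_V=0$, so $h$ is simply replaced by $h+\lambda(v)$.

Let $\cG$ consist of the time-one maps of the fields $v_t$ defined by smooth
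paths $(h_t,f_t)$. As $\cL_{v_t}\omega=d(\iota_{v_t}\omega+dh_t)$, each
$\phi\in\cG$ preserves $V$ and $\beta$, and $\phi^*\omega$ is equivalent to
$\omega$. Hence $\phi^*\fg=\fg$, so $\cG$ is a group and $\fg$ is a Lie algebra.

\subsection{The space of almost complex structures}
Let $\sJ$ be the set of pairs $J=(J_V,J_Q)$, where $J_V$ is an
$\omega$-compatible complex structure on the bundle $V$ and $J_Q$ is a basic
$\beta$-compatible complex structure on $Q$. We assume $\sJ\neq\emptyset$, which
is automatic for submersions, and regard $J$ as an endomorphism of $V\oplus H$.

The compatible complex structures on a symplectic vector space form the Siegel
space. It has complex structure $A\mapsto JA$ and K\"ahler form
\[
\kappa(A_1,A_2)=\tfrac14\tr(JA_1A_2).
\]
The pointwise Cayley transform centred at $J_0\in\sJ$ preserves the basic
condition. It identifies $\sJ$ with the set of elements of the Fr\'echet space
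$T_{J_0}\sJ$ of pointwise operator norm less than one. Thus $\sJ$ is a complex
Fr\'echet manifold. The form
\[
\Omega(A,A')=\int_M\bigl(\kappa(A_V,A_V')+\kappa(A_Q,A_Q')\bigr)\,\nu
\]
is closed because $\kappa$ is closed and $\nu$ is fixed. It is positive because
$\kappa(A,JA)=\frac14\tr A^2$ with $A$ symmetric. The group $\cG$ acts by
pullback, preserving this K\"ahler structure. The infinitesimal action is
$\cL_vJ=(\cL_vJ_V,\cL_vJ_Q)$.

An almost complex structure on $M$ which preserves $V$ and $\omega$ also
preserves $H$. So the spaces of integrable structures in \cite{DMRSW} embed in
$\sJ$, and the form used there is the restriction of $\Omega$, up to
normalisation.

\subsection{The leafwise Ricci form}
Define a Hermitian form on $\Lambda^mV^*\otimes\C$ by
$i^{m^2}\Phi\wedge\bar\Psi=\langle\Phi,\Psi\rangle\,\omega^m|_V$. It is
independent of $J$, makes forms of different types orthogonal, and is positive
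on $K=\Lambda^{m,0}V^*$. For a local unit section $\Psi$ of $K$ and a foliate
field $v$, put
\begin{equation}\label{conn}
c(v)=\langle\cL_v\Psi,\Psi\rangle,\qquad a(v)=\im c(v)+\tfrac12\dv(Jv_V).
\end{equation}
For vertical $v$ and any real function $\chi$ we have
$c(\chi v)=\chi c(v)+\frac12(v\chi-i(Jv)\chi)$, so $a(\chi v)=\chi a(v)$. On
horizontal foliate fields, $a$ is linear over basic functions. Therefore $a$ is
a one-form. Replacing $\Psi$ by $e^{i\chi}\Psi$ adds $d\chi$ to $a$, so
$D\Psi=ia\otimes\Psi$ defines a unitary connection on $K$. We set
\[
\rho=da,\qquad S_V\,\nu=m\,\rho\wedge\omega^{m-1}\wedge\beta^n .
\]

Since $\operatorname{Re}c(v)=\frac12\dv v_V$, we have
$c(v)+ic(Jv)=i\,a(v+iJv)$. In other words, for foliate $Z$ of type $(0,1)$,
$D_Z\Psi$ is the $(m,0)$-part of $\cL_Z\Psi$. Hence $D$ restricts to the Chern
connection on each leaf, and $S_V$ is the Hermitian scalar curvature of the
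leaves. For a holomorphic foliation with $\omega$ of type $(1,1)$, $D$ is the
Chern connection over all of $M$, so $\rho$ is the form used in \cite{DMRSW}.

The same construction on the local leaf spaces, each regarded as a single leaf,
gives a closed basic form $\Ric\beta$. Put $S(\beta)=\Lambda_\beta\Ric\beta$.

For a single leaf, part (i) below is the known variation of the Ricci form
\cite{Do,GST}. We need it to hold in the horizontal directions too.

\begin{lemma}\label{ricci}
Write $J=J_V$.
\begin{enumerate}
\item[(i)] Along a path with $\dot J=A$, we have $\dot\rho=d\theta$ for a global
one-form $\theta$ satisfying
\[
\theta(v)=-\kappa(A,\cL_vJ)+\tfrac12\dv(Av_V)
\]
for every foliate $v$ preserving $\omega|_V$.
\item[(ii)] For horizontal foliate $u,w$,
$\rho(u,w)=-\kappa(\cL_uJ,\cL_wJ)-\frac12\dv(J[u,w]_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_1,\Psi_2$ be first-order variations of a unit section $\Psi$,
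accompanying variations $A_1,A_2$ of $J$. We claim that
\begin{equation}\label{siegel}
2\im\langle\Psi_2,\Psi_1\rangle=-\kappa(A_1,A_2).
\end{equation}
The endomorphism $\xi_j=\frac12JA_j$ is infinitesimally symplectic, and
$[\xi_j,J]=A_j$. So $\Psi_j=-\xi_j\cdot\Psi+ir_j\Psi$, where $r_j$ is real and
$\xi\cdot\Psi=\sum\Psi(\dots,\xi\,\cdot\,,\dots)$. The first term has type
$(m-1,1)$, so the $r_j$ do not contribute to \eqref{siegel}. The action
$\xi\cdot$ is skew-adjoint and reverses brackets. Thus
\[
2i\im\langle\Psi_2,\Psi_1\rangle=\langle[\xi_1,\xi_2]\cdot\Psi,\Psi\rangle
=\tr_\C[\xi_1,\xi_2]=-\tfrac i8\tr(J[A_1,A_2])=-i\kappa(A_1,A_2),
\]
which proves the claim.

For (i), choose unit sections $\Psi_t$ with $\langle\dot\Psi,\Psi\rangle=0$. Two
choices differ by a phase independent of $t$, so $\theta=\dot a$ is global. As
$v$ preserves the Hermitian form,
$\langle\cL_v\dot\Psi,\Psi\rangle=-\langle\dot\Psi,\cL_v\Psi\rangle$. Hence
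$\im\dot c(v)=2\im\langle\cL_v\Psi,\dot\Psi\rangle=-\kappa(A,\cL_vJ)$, and (i)
follows from \eqref{conn}. For (ii), combine \eqref{conn} and \eqref{siegel} with
\[
\im\bigl(u\,c(w)-w\,c(u)-c([u,w])\bigr)=2\im\langle\cL_w\Psi,\cL_u\Psi\rangle .
\qedhere
\]
\end{proof}

\subsection{The Weil--Petersson form}
The metric on $V\oplus H$ determined by $J$ is bundle-like, and its volume form
is a constant multiple of $\nu$. For a bundle-like metric on a compact manifold,
the $L^2$-projection $P$ onto the closure of the basic forms takes smooth forms
to smooth basic forms \cite{AL}. (For a submersion, $P$ averages sections of
$\Lambda^\bullet Q^*$ over the fibres.) The transverse Hodge star $*$ preserves
basic forms. Put
\[
\Theta=-\rho\wedge\omega^m+\frac{\hat S_V}{m+1}\,\omega^{m+1}.
\]

\begin{lemma}\label{wp}
\begin{enumerate}
\item[(i)] $P(S_V)=\hat S_V$.
\item[(ii)] There is a unique basic two-form $\alpha$ with
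$\int_M\alpha\wedge\omega^m\wedge\eta=\int_M\Theta\wedge\eta$ for all basic
$(2n-2)$-forms $\eta$. It is closed.
\item[(iii)] For a holomorphic submersion with $\omega$ of type $(1,1)$ and $S_V$
constant, $\alpha$ is a semipositive $(1,1)$-form.
\end{enumerate}
\end{lemma}

We call $\alpha$ the \emph{Weil--Petersson form}. For a submersion it is
$\int_{M/B}\Theta$ divided by the fibre volume $\int_{M_b}\omega^m$, and (iii) is
due to Fujiki--Schumacher \cite{FS}.

\begin{proof}
Let $s=P(S_V)$, and let $\eta$ be basic of degree $2n-1$. Then $d\eta$ is a basic
function times $\beta^n$, so
\[
\int_M s\,d\eta\wedge\omega^m=m\int_M\rho\wedge\omega^{m-1}\wedge d\eta=0.
\]
Take $\eta=*ds$ and integrate by parts. This gives $ds=0$, proving (i).

For (ii), let $\gamma=-\rho_H-(S_V-\hat S_V)\omega_H$, where the subscript
denotes the component in $\Lambda^2Q^*$. Splitting into vertical and horizontal
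types gives $\Theta\wedge\eta=\gamma\wedge\omega^m\wedge\eta$. So
$\alpha=P\gamma$ has the stated property, and uniqueness follows using $*$. As
$\Theta$ is closed, $\int_Md\alpha\wedge\omega^m\wedge\xi=0$ for all basic $\xi$.
Taking $\xi=*d\alpha$ shows $d\alpha=0$.

In (iii), $\Theta$ has type $(m+1,m+1)$ and $\gamma=-\rho_H$. Let $u$ be the
horizontal lift of a local vector field on $B$. Integrability gives
$\cL_{Ju}J=J\cL_uJ$. By Lemma~\ref{ricci}(ii), $\alpha(u,Ju)$ is the fibre
average of $\kappa(\cL_uJ_V,J\cL_uJ_V)\geq0$.
\end{proof}

\section{The moment map}\label{sec:moment}

\subsection{Proof of Theorem \ref{main}}
By Lemma~\ref{wp}(i) and the definition of $\hat S_\pi$, the expression
\eqref{mu} depends only on $v$, and not on the choice of $h$ and $f$. By
Lemma~\ref{wp}(ii), it equals
\begin{equation}\label{mu2}
\int_Mh(S_V-\hat S_V)\nu+\int_Mf(S(\beta)-\hat S_\pi)\nu
-n\int_Mf\,\Theta\wedge\beta^{n-1}.
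\end{equation}
For formula \eqref{mu2} in the form given in \cite[\S\S6--7]{DMRSW}, take $f$ of
mean zero and substitute $\gamma\wedge\omega^m$ for $\Theta$.

For any one-form $\eta$ we have
\begin{equation}\label{parts}
m\int_Mh\,d\eta\wedge\omega^{m-1}\wedge\beta^n=-\int_M\eta(v_V)\nu,\qquad
n\int_Mf\,d\eta\wedge\omega^m\wedge\beta^{n-1}=-\int_M\eta(v_H)\nu.
\end{equation}
Indeed, by Stokes' theorem and \eqref{ham}, the left-hand sides are
$\int\iota_{v_V}\nu\wedge\eta$ and $\int\iota_{v_H}\nu\wedge\eta$. Here we use
that forms vanishing on $V$, such as $\iota_{v_H}\omega$, wedge to zero with
$\beta^n$. Contracting $\nu\wedge\eta=0$ then gives \eqref{parts}.

\smallskip\noindent\emph{The moment map identity.}
Vary $J$ in the direction $A=(A_V,A_Q)$. Lemma~\ref{ricci}(i) gives
$\dot\rho=d\theta$. Applied on the local leaf spaces, it also gives
$(\Ric\beta)^{\displaystyle\cdot}=d\theta_Q$, where $\theta_Q$ is a global basic
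one-form with
\[
\theta_Q(v)\,\beta^n=-\kappa(A_Q,\cL_vJ_Q)\,\beta^n
+\tfrac12\,d(\iota_{A_Qv_H}\beta^n).
\]
Both variations are exact, so $\hat S_V$ and $\hat S_\pi$ do not vary. By
\eqref{mu2} and \eqref{parts},
\begin{align*}
d\langle\mu,v\rangle(A)
&=m\int_Mh\,d\theta\wedge\omega^{m-1}\wedge\beta^n
+n\int_Mf\,d(\theta+\theta_Q)\wedge\omega^m\wedge\beta^{n-1}\\
&=-\int_M\bigl(\theta(v)+\theta_Q(v)\bigr)\nu=\Omega(A,\cL_vJ).
\end{align*}
The divergence terms vanish by \eqref{div} and Stokes' theorem. Thus
$d\langle\mu,v\rangle=-\iota_{\cL_vJ}\Omega$.

\smallskip\noindent\emph{Equivariance.}
We first show that \emph{equivalent forms define the same map $\mu$}. Let
$\omega_t=\omega+t\,d\lambda$ with $\lambda|_V=0$, and fix $J$ and $v$. Then
$\dot h=\lambda(v)$, while $\nu$, $S_V$, $S(\beta)$ and $c$ do not change. In
\eqref{conn} only the projection $v_V$ varies. So $\dot\rho=d\tau$ for a global
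one-form $\tau$ with $\tau|_V=0$ and $\tau(v)=\frac12\dv(J\dot v_V)$. Hence
\[
-\dot\Theta=d\tau\wedge\omega_t^m+d\lambda\wedge\Xi,\qquad
\Xi=m\rho_t\wedge\omega_t^{m-1}-\hat S_V\omega_t^m .
\]
This form is exact, so $\hat S_\pi$ does not change. The $\tau$-term contributes
$-\int\tau(v)\nu=0$ to the derivative of \eqref{mu2}, by \eqref{parts} and
\eqref{div}. Since $\Xi$ is closed and $\beta^n\wedge\lambda=0$, the other term
contributes
\[
n\int_Mf\,d\lambda\wedge\Xi\wedge\beta^{n-1}
=\int_M\iota_v\beta^n\wedge\lambda\wedge\Xi
=-\int_M\lambda(v)(S_V-\hat S_V)\nu .
\]
This cancels the derivative of the first integral in \eqref{mu2}, proving the
claim.

Now let $\phi\in\cG$. By naturality, $\langle\mu(J),v\rangle$ equals
$\langle\mu(\phi^*J),\phi^*v\rangle$ computed with $\phi^*\omega$. As
$\phi^*\omega$ is equivalent to $\omega$, the map $\mu$ is equivariant.

\smallskip\noindent\emph{Zeroes.}
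Every pair $(h,f)$ with $f$ basic occurs. Taking $h=S_V-\hat S_V$ and
$f=S(\beta)-\Lambda_\beta\alpha-\hat S_\pi$ shows that $\mu(J)=0$ forces
\eqref{system}. The converse is immediate. \qed

\subsection{Complexified orbits and the size of the group}

\begin{proposition}\label{orbits}
Suppose $(M,J)$ is a complex manifold, the foliation is holomorphic, and
$\omega_t=\omega+\ddb\varphi_t$ and $\beta_t=\beta+\ddb\psi_t$ are smooth paths
of leafwise and transverse K\"ahler forms, with $\psi_t$ basic and
$\varphi_0=\psi_0=0$. There is a path $J_t\in\sJ$ starting at $J$, with
$\dot J_t\in J_t\,\cL_\fg J_t$, such that $\mu(J_t)=0$ if and only if
$(\omega_t,\beta_t)$ solves \eqref{system} on $(M,J)$.
\end{proposition}

\begin{proof}
Let $v_t$ have Hamiltonians $\frac12(\dot\varphi_t,\dot\psi_t)$ with respect to
$(\omega_t,\beta_t)$, and let $\Phi_t$ be the flow of the foliate field $Jv_t$.
Since $\ddb u=-\frac12d(du\circ J)$,
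\[
\dot\beta_t+\cL_{Jv_t}\beta_t=0,\qquad
\dot\omega_t+\cL_{Jv_t}\omega_t
=d\bigl(\iota_{Jv_t}\omega_t-\tfrac12d\dot\varphi_t\circ J\bigr).
\]
The one-form in parentheses vanishes on $V$. So $\Phi_t^*\beta_t=\beta$, and
$\Phi_t^*\omega_t$ is equivalent to $\omega$. In particular
$\Phi_t^*v_t\in\fg$. Let $J_t$ be the pair induced on $V$ and $Q$ by
$\Phi_t^*J$. Integrability gives $\dot J_t=J_t\cL_{\Phi_t^*v_t}J_t$. The last
assertion follows from Theorem~\ref{main}, since equivalent forms define the
same $\mu$.
\end{proof}

The Lie algebra used in \cite{DMRSW} is the subalgebra $\fg_0\subset\fg$ on
which $\iota_v\omega+dh$ vanishes on all of $TM$. For vertical $v$ this forces
$dh|_H=0$. The next example shows that the description of the zeroes in
\cite[\S6.3]{DMRSW} cannot hold for $\fg_0$.

\begin{example}\label{ex:small}
Let $M=(\C/(\mathbb Z+i\mathbb Z))^2$, with coordinates $z_j=x_j+iy_j$ and
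$\pi=z_2$. Put $s=x_1-x_2$ and
\[
\beta=dx_2\wedge dy_2,\qquad
\omega=dx_1\wedge dy_1+u'(s)\,ds\wedge d(y_1-y_2),
\]
where $u$ is nonconstant and $1$-periodic with $|u'|<1$. No fibre is flat, so
no fibre is cscK.

The three-torus of translations fixing $s$ preserves all the data. Averaging
$v\in\fg_0$ over it therefore does not change $\langle\mu(J),v\rangle$. After
averaging, $f$ is constant, so $v$ is vertical, and $h$ depends only on $s$.
Evaluating $\iota_v\omega=-dh$ on $\partial_{x_1}+\partial_{x_2}$ and
$\partial_{y_1}+\partial_{y_2}$ gives $dy_1(v)=dx_1(v)=0$. Hence $v=0$, and
$\mu(J)$ vanishes on $\fg_0$.
\end{example}

\section{Twisted cscK metrics and stability}\label{sec:base}

\subsection{Uniform K-polystability}
Let $(B,L)$ be a polarised manifold of dimension $n$, and let $N$ be any
$\mathbb Q$-line bundle. Represent a test configuration $\phi$ by a normal
compactified semiample model $(\mathcal B,\mathcal A)$ dominating
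$B\times\PP^1$. With $\mathrm M^\NA$ and $\mathrm J^\NA$ the non-Archimedean
functionals of \cite{BHJ}, put
\[
\mathrm M_N^\NA(\phi)=\mathrm M^\NA(\phi)+\frac1{L^n}
\Bigl(N\cdot\mathcal A^n-\frac{n\,N\cdot L^{n-1}}{(n+1)L^n}\,
\mathcal A^{n+1}\Bigr).
\]
For an algebraic torus $T\subset\Aut^0(B,L)/\C^*$ and $T$-equivariant $\phi$,
let $\mathrm J_T^\NA(\phi)$ be the infimum of $\mathrm J^\NA$ over the twists of
$\phi$ by rational cocharacters of $T$ \cite{Hi}. Call $T$ \emph{null} if $N$
has degree zero on every orbit closure of every one-parameter subgroup of $T$.
The trivial torus is null.

\begin{definition}\label{def:stab}
The triple $(B,L,N)$ is \emph{uniformly K-polystable} if there are a null torus
$T$ and $\delta>0$ such that $\mathrm M_N^\NA\geq\delta\,\mathrm J_T^\NA$ on all
$T$-equivariant test configurations. For $(B,L)$ alone, we take $N=0$.
\end{definition}

\begin{theorem}\label{twisted}
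Let $\alpha\in2\pi c_1(N)$ be smooth and semipositive. There is a K\"ahler form
$\beta\in2\pi c_1(L)$ with $S(\beta)-\Lambda_\beta\alpha$ constant if and only
if $(B,L,N)$ is uniformly K-polystable. It is unique up to automorphisms of $B$
preserving $\alpha$.
\end{theorem}

Fix such an $\alpha$, and call these metrics \emph{solutions}. By
semipositivity, $T$ is null exactly when $\iota_v\alpha=0$ for all $v\in\Lie T$.
In that case $T$ preserves $\alpha$.

\subsection{Analytic background}
Fix a null torus $T$, with maximal compact subgroup $T_c$, and a $T_c$-invariant
K\"ahler form $\beta_0\in2\pi c_1(L)$. Write $\beta_u=\beta_0+\ddb u$, and let
$(\cE^1,d_1)$ be the space of finite energy potentials, with volumes normalised
to one. A potential is \emph{normalised} if its Monge--Amp\`ere energy vanishes.
Let $\cM_\alpha$ be the twisted K-energy, with $\cM_\alpha(0)=0$; its critical
points are the solutions.

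The torus $T$ acts isometrically on normalised potentials \cite{DRu}. Put
$d_T(u)=\inf_{g\in T}d_1(0,g\cdot u)$. Extended to be invariant under adding
constants, $d_T$ is $2$-Lipschitz on $\cE^1$. We call $\cM_\alpha$
\emph{coercive} if $\cM_\alpha\geq\epsilon d_T-C$ on $T_c$-invariant elements of
$\cE^1$, for some $\epsilon,C>0$. We use the following results, with geodesic
rays parametrised so that no constants appear in the slope formulae.

\begin{enumerate}
\item[(A)] \cite{BB,BDL} The greatest lower semicontinuous extension of
$\cM_\alpha$ to $\cE^1$ is convex along finite energy geodesics, and solutions
minimise it. It differs from the entropy by a term of at most linear growth in
$d_1$. Bounded sets on which it is bounded above are relatively compact. Limits
of finite energy geodesics are finite energy geodesics.

\item[(B)] \cite[\S\S3, 5]{CC} Every minimiser of $\cM_\alpha$ on $\cE^1$ is a
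smooth solution. Normalised solutions of bounded entropy are bounded in
$C^\infty$, and their metrics are uniformly positive.

\item[(C)] \cite{Da} The space $(\cE^2,d_2)$ is complete and CAT(0), and its
geodesics are the finite energy geodesics.

\item[(D)] Along the geodesic ray $\ell^\phi$ of a $T$-equivariant test
configuration, $\cM_\alpha$ has slope $\mathrm M_N^\NA(\phi)$
\cite[Theorems 1.3, 1.7]{Li}. The lower and upper slopes of $d_T$ are comparable
to $\mathrm J_T^\NA(\phi)$, with constants independent of $\phi$ \cite{Hi,DRu}.

\item[(E)] Let $\ell$ be a $T_c$-invariant finite energy geodesic ray along
which $\cM_\alpha$ has finite slope $\sigma$. There are $T$-equivariant test
configurations $\phi_j$ with
\[
\lim_{j\to\infty}\lim_{t\to\infty}t^{-1}d_1(\ell_t,\ell_t^{\phi_j})=0,\qquad
\limsup_{j\to\infty}\mathrm M_N^\NA(\phi_j)\leq\sigma .
\]
\end{enumerate}

Statement (E) combines the following theorems. The untwisted K-energy also has
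finite slope along $\ell$. So $\ell$ is the maximal ray of a $T$-invariant
non-Archimedean metric $\phi$ of finite energy \cite[Theorem 1.2]{Li}. The slope
of the entropy is at least the non-Archimedean entropy of $\phi$
\cite[Theorem 1.7]{Li}. The slopes of the remaining terms, including the twist,
equal their non-Archimedean counterparts, which are strongly continuous
\cite[Theorem 1.3]{Li}. By equivariant regularisation \cite[Corollary A]{Tr},
there are $T$-equivariant test configurations $\phi_j\to\phi$ strongly, with
convergent entropies. Finally, strong convergence is convergence of the maximal
rays in the sense displayed \cite{BBJ,Re}.

\subsection{Automorphisms}
Let $\mathcal Z$ be the set of normalised $T_c$-invariant solutions. For
$u\in\mathcal Z$, let $\mathfrak k_u$ be the space of Hamiltonian Killing fields
$v$ of $\beta_u$ which commute with $T_c$ and satisfy $\iota_v\alpha=0$. The role
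of these fields in the linearised equation goes back to \cite{DS1}.

\begin{lemma}\label{unique}
The group generated by the maps $\exp(Jv)$, for $v\in\mathfrak k_u$ and
$u\in\mathcal Z$, acts transitively on $\mathcal Z$.
\end{lemma}

\begin{proof}
The group preserves $\alpha$ and commutes with $T_c$, so it acts on $\mathcal Z$.
At $u\in\mathcal Z$, the Hessian of $\cM_\alpha$ in the direction $w$ is a sum of
positive multiples of
\[
\int_B|\bar\partial\nabla^{1,0}w|^2\beta_u^n\quad\text{and}\quad
\int_B\alpha(\nabla w,J\nabla w)\,\beta_u^n .
\]
So, on invariant functions, the kernel of the linearised equation consists of
the Hamiltonians of $\mathfrak k_u$. The linearisation is elliptic. By the
implicit function theorem in a H\"older space, a neighbourhood of $u$ in
$\mathcal Z$ lies in a manifold of dimension $\dim\mathfrak k_u$. The map
$v\mapsto\exp(Jv)\cdot u$ is an immersion of a neighbourhood of
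$0\in\mathfrak k_u$ into this manifold, so it covers a neighbourhood of $u$.
Hence the orbits are open in $\mathcal Z$.

By (A), the geodesic between two points of $\mathcal Z$ consists of normalised
invariant minimisers of bounded entropy. By (B), it lies in $\mathcal Z$ and is
bounded in $C^\infty$. Being $d_1$-continuous, it is then continuous in
$C^\infty$. So $\mathcal Z$ is connected, and there is only one orbit.
\end{proof}

\begin{lemma}\label{torus}
Let $v$ be a Hamiltonian Killing field of a K\"ahler form $\beta\in2\pi c_1(L)$,
with $\iota_v\alpha=0$. The closure of its flow is the maximal compact subgroup
of a null torus.
\end{lemma}

\begin{proof}
The closure is a compact torus in the linear algebraic group $\Aut^0(B,L)/\C^*$,
so its complexification is an algebraic torus. Let $w$ lie in the Lie algebra of
the closure. It vanishes on the zero set of $v$, and it is Killing for the
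K\"ahler forms $\beta$ and $\beta+\alpha$. It is therefore Hamiltonian for both,
and $\iota_w\alpha=d\chi$ for some function $\chi$.

The function $\chi$ is locally constant on the zero set of $v$, so it takes
finitely many values there. It is constant along $Jv$, since
$\iota_{Jv}\alpha=0$. But $Jv$ is a gradient field, so each of its trajectories
accumulates at a zero of $v$. Thus $\chi$ takes finitely many values on $B$, and
$\iota_w\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{twisted}}
Uniqueness is Lemma~\ref{unique} with $T$ trivial.

For any null torus $T$, the difference $\cM_\alpha(g\cdot u)-\cM_\alpha(u)$ is
independent of $u$. It is an additive character of $T$, trivial on $T_c$. It
vanishes if a solution exists, since $\cM_\alpha$ is then bounded below. It also
vanishes if $T$ is as in Definition~\ref{def:stab}: apply (D) to the product
configurations of a cocharacter and of its inverse.

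Suppose that $\cM_\alpha$ is $T$-invariant but not coercive. We construct a unit
speed geodesic ray $\ell$ of normalised $T_c$-invariant potentials with
\begin{equation}\label{ray}
\ell_0=0,\qquad\cM_\alpha(\ell_t)\leq0,\qquad d_T(\ell_t)\geq t-1 .
\end{equation}
Choose normalised invariant $u_j$ with $\cM_\alpha(u_j)\leq d_T(u_j)/j-j$. After
acting by $T$, we may assume that $t_j:=d_1(0,u_j)\leq d_T(u_j)+1$. By (A),
$t_j\to\infty$. On the unit speed geodesic $\ell^j$ from $0$ to $u_j$, convexity
gives $\cM_\alpha(\ell^j_t)\leq t/j$. The triangle inequality gives
$d_T(\ell^j_t)\geq d_T(u_j)-(t_j-t)\geq t-1$. By (A) and the Arzel\`a--Ascoli
theorem, a subsequence converges to a ray satisfying \eqref{ray}.

\smallskip\noindent\emph{Existence implies stability.}
Among all pairs consisting of a solution $\beta_0$ and a null torus $T$ with
$T_c$ preserving $\beta_0$, choose one with $\dim T$ maximal. Let
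$u\in\mathcal Z$ and $v\in\mathfrak k_u$. By Lemma~\ref{torus}, $T_c$ and the
flow of $v$ lie in a compact torus which preserves $\beta_u$ and has null
complexification. By maximality, $v\in\Lie T_c$. Lemma~\ref{unique} now gives
$\mathcal Z=T\cdot0$.

A ray as in \eqref{ray} would consist of minimisers, so by (B) it would lie in
$\mathcal Z$. But $d_T$ vanishes on $\mathcal Z$. Hence $\cM_\alpha$ is coercive,
and (D) gives stability.

\smallskip\noindent\emph{Stability implies existence.}
Take $T$ and $\delta$ as in Definition~\ref{def:stab}. Suppose $\cM_\alpha$ is
not coercive, and apply (E) to the ray \eqref{ray}. For large $j$, the lower
slope of $d_T$ along $\ell^{\phi_j}$ is at least $\frac12$. By (D),
$\mathrm J_T^\NA(\phi_j)\geq c>0$ with $c$ independent of $j$. Then
$\delta c\leq\limsup\mathrm M_N^\NA(\phi_j)\leq0$, a contradiction.

So $\cM_\alpha$ is coercive. A minimising sequence of invariant potentials can be
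made bounded by acting with $T$. By (A), $\cM_\alpha$ attains its infimum over
the $T_c$-invariant potentials at some $u_*$.

It remains to compare with non-invariant potentials. For any smooth K\"ahler
potential $u$, the set $\{w\in\cE^2:\cM_\alpha(w)\leq\cM_\alpha(u)\}$ is
nonempty, closed, convex and preserved by pullback under $T_c$. By (C) it has a
unique point nearest to $0$, which must be $T_c$-invariant. Therefore
$\cM_\alpha(u_*)\leq\cM_\alpha(u)$. Thus $u_*$ minimises $\cM_\alpha$ on all of
$\cE^1$, and it is a solution by (B). \qed

\section{Submersions: existence of solutions}\label{sec:sub}

\subsection{Proof of Theorem \ref{ytd}}
If $\omega$ is relatively cscK, then $\alpha\in2\pi c_1(N)$ is semipositive by
Lemma~\ref{wp}(iii). The first assertion therefore follows from
Theorem~\ref{twisted}. With zero twist, the same theorem says that a fibre is
uniformly K-polystable exactly when it admits a cscK metric. The second
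assertion then follows from the next lemma, which is known from the work of
Dervan--Sektnan \cite{DS2}. We include a proof to show where the hypothesis on
dimensions enters.

\begin{lemma}
If every fibre admits a cscK metric and $\dim\Aut(X_b,L_X|_{X_b})$ is constant,
then $2\pi c_1(L_X)$ contains a relatively cscK form.
\end{lemma}

\begin{proof}
Fix a relatively K\"ahler form $\omega$ in the class, and a cscK potential
$\varphi_0$ on $X_{b_0}$. Let $W$ be the real kernel of its Lichnerowicz
operator, and trivialise the family smoothly near $b_0$. For $b$ near $b_0$ and
small $e\in W$, the implicit function theorem gives a unique nearby potential
$\varphi(b,e)$ on $X_b$ with $\varphi-\varphi_0-e\perp W$ and $S-\hat S_V\in W$.
It depends smoothly on $(b,e)$.

The complex holomorphy potentials of these metrics form the kernels of a
continuous family of elliptic operators. These kernels have constant dimension
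by hypothesis, so they vary continuously, and at $(b_0,0)$ the kernel is
$W\otimes\C$. The Futaki invariant of $X_b$ vanishes, so $S-\hat S_V$ is
orthogonal to the kernel at $(b,e)$. As $S-\hat S_V$ also lies in $W$, it
vanishes for $(b,e)$ near $(b_0,0)$.

Hence the sets $Z_b$ of cscK metrics on the fibres are the fibres of a smooth
submersion onto $B$. Any two points of $Z_b$ are joined by a geodesic generated
by a holomorphic vector field. Aubin's functional $I-J$, based at
$\omega|_{X_b}$, is proper on $Z_b$ and has positive second derivative along
these geodesics \cite[\S4]{BB}. It therefore has a unique critical point on
$Z_b$, which is nondegenerate and so depends smoothly on $b$. The potentials of
these metrics, normalised to have fibre integral zero, define a smooth function
$\varphi$ on $X$. The form $\omega+\ddb\varphi$ is relatively cscK.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
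Let $C$ be an elliptic curve, and let $q:B\to\operatorname{Pic}^0(C)$ be a double
cover branched at two points, one of them $0$. Then $B$ has genus two; let $L$
be any ample line bundle on it. Put $b_0=q^{-1}(0)$ and $D=C\times\{b_0\}$, and
let $\mathcal P$ be the pullback of the Poincar\'e bundle to $C\times B$. Since
$q$ ramifies at $b_0$, the bundle $\mathcal P$ is trivial on the scheme $2D$. Fix
a trivialisation there, and set
\[
E'=\cO\oplus\mathcal P,\qquad
E=\ker\bigl(E'\to\cO_D,\ (s_1,s_2)\mapsto s_1-s_2\bigr).
\]
Let $X=\PP(E)$ and $X'=\PP(E')$ be the bundles of lines, viewed over $B$.
Polarise each by $\xi+F$, where $\xi$ is the anticanonical bundle relative to
$B$ and $F$ is the pullback of a point of $C$.

\smallskip\noindent\emph{The fibres agree.}
This is clear away from $b_0$. Let $t$ be a coordinate centred at $b_0$. Choose
local frames $p_i$ of $\mathcal P$ extending the trivialisation, so that
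$p_j=g_{ij}p_i$ with $g_{ij}=1+O(t^2)$. Then $E$ has frames $e_i=(1,p_i)$ and
$e_i'=(0,tp_i)$, and
\[
e_j=e_i+t^{-1}(g_{ij}-1)e_i',\qquad e_j'=g_{ij}e_i'.
\]
So $E|_D$ is trivial, as is $E'|_D$. The fibre of either family over $b$ is
thus $\PP(\cO\oplus\mathcal P_b)$. The flat unitary structure on $\mathcal P_b$
gives it a cscK metric in the polarisation, locally the product of a round
sphere and a flat metric on $C$.

\smallskip\noindent\emph{The classes $c_1(N)$ agree.}
On either threefold, $F^2=0$, and $\xi^2$ is the pullback of the class
$c_1^2-4c_2=4\ch_2-c_1^2$ of the rank two bundle. So $\deg N$ depends only on
this number. It is the same for $E$ and $E'$, because $\ch(E)=\ch(E')-[D]$ and
$D^2=c_1(E')\cdot D=0$.

\smallskip\noindent\emph{There is a solution on $X'$.}
A smooth Hermitian metric on $\mathcal P$ which is flat on each $C\times\{b\}$
induces a relatively cscK form. Its Weil--Petersson form $\alpha$ is
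semipositive, so $K_B+N'$ has positive degree. By the Aubin--Yau theorem, we can
solve $\Ric\beta-\alpha=\hat S_\pi\beta$ in $2\pi c_1(L)$, as $\hat S_\pi<0$.
The stability assertions now follow from Theorem~\ref{twisted}.

\smallskip\noindent\emph{There is no solution on $X$.}
For $b\neq b_0$, the summands $\cO$ and $\mathcal P_b$ define two disjoint curves
in $X_b$. In the local product metric they are antipodal in each sphere. Their
distance is therefore a constant $r>0$, independent of $b$. Their normal bundles
$\mathcal P_b^{\pm1}$ have no nonzero sections, so $\Aut^0(X_b)$ preserves each
curve. By uniqueness of cscK metrics modulo $\Aut^0(X_b)$ \cite{BB}, their
distance is $r$ in \emph{every} cscK metric in the class.

However, these curves are spanned by $te_i-e_i'$ and by $e_i'$. As $t\to0$ they
converge to the same curve in $X_{b_0}$. For any continuous relatively K\"ahler
form, their distance in $X_b$ thus tends to zero. So $X$ has no relatively cscK
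form in the class, and \eqref{system} has no solution. \qed

\end{document}
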